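\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\PP}{\Phi_{\lambda,p}^{\gamma}}
\newcommand{\kap}{\kappa_{N,p,\gamma}}

\begin{document}
\title{\bf\Large Optimal Dependence on $\gamma$ in Truncated Difference Estimates
and Exact Cell Constants for Nonlocal Nonconvex Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Yang, Yuan and Zhao bounded truncated differences on a cube of $\R^N$ by the
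Brezis--Seeger--Van Schaftingen--Yung functional $\PP$ for all
$\gamma\in\R\setminus(-1,0]$. Their constant is exponential in $|\gamma|$ and
unbounded as $\gamma\to0^+$. We prove that, throughout this range, the best constant
is comparable to $(1+|\gamma|)^{p+1}$ if $N=1$ and to $(1+|\gamma|)^{(p+1)/2}$ if
$N\ge2$. For $N\ge2$, the order drops to $1+|\gamma|$ away from the boundary, and hence
the coefficient of the $\Gamma$-limit has order $(1+|\gamma|)^{-1}$. We also show that,
for $p>1$ and large $|\gamma|$, the $\Gamma$-limit equals the pointwise limit if
$N\ge5$ and is strictly smaller if $N\le2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The gradient in the classical Poincar\'e inequality can be replaced by an energy which
only records the pairs of points at which a difference exceeds a threshold. This was
discovered by Nguyen \cite{Ng1}, following work of Bourgain and Nguyen \cite{BN}.
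His energy is the case $\gamma=-p$ of a family introduced by Brezis et al.\ \cite{BSVY}.
For $p\in[1,\infty)$, $\gamma\in\R$, $\lambda>0$, and a measurable real function $g$ on
an open set $\Omega\subset\R^N$, write
$$
\beta:=1+\frac\gamma p,\qquad \omega(r):=\lambda r^\beta,\qquad d(x,y):=|g(x)-g(y)|.
$$
Call a pair $(x,y)\in\Omega^2$ with $x\ne y$ \emph{active} if $d(x,y)>\omega(|x-y|)$, and set
$$
\PP(g;\Omega):=\lambda^p\iint_{\{(x,y)\text{ active}\}}|x-y|^{\gamma-N}\,dx\,dy .
$$
The \emph{truncated difference} of $g$ is
$$
T(x,y):=\begin{cases}
[d(x,y)-\omega(|x-y|)]_+&\text{if }\gamma\le-1,\\
\min\{d(x,y),\omega(|x-y|)\}&\text{if }\gamma>0.
\end{cases}
$$
Dai et al.\ \cite[Theorem 1.1]{DYYZ} proved that, for $\gamma\in\R\setminus(-1,0]$,
every cube $Q$ of edge length $\ell(Q)$, and all $\lambda$ and $g$,
\begin{equation}\label{eq:source}
\int_Q\int_Q T(x,y)^p\,dx\,dy\le C_{N,p,\gamma}\,\ell(Q)^{N+p}\,\PP(g;Q),
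\end{equation}
and that neither range of $\gamma$ can be enlarged. From now on, $C_{N,p,\gamma}$ is the
least constant in \eqref{eq:source}. By \cite[Remark 2.4]{DYYZ}, it is
$O(2^{|\gamma|})$ for $\gamma\le-1$ and $O(2^\gamma(1-2^{-\gamma/p})^{-p})$ for
$\gamma>0$. Affine functions give only a lower bound of order $|\gamma|$; compare
\cite[Corollary 1.3(iii)]{DYYZ}. Related inequalities, with constants depending on
$\gamma$, were obtained on convex sets by Picenni \cite{Pic} and on metric measure spaces
by Dai et al.\ \cite{DHYYZ}.

Our main result determines the order of $C_{N,p,\gamma}$ for all admissible parameters.

\begin{theorem}\label{thm:main}
Let $N\in\mathbb N$, $p\in[1,\infty)$, $\gamma\in\R\setminus(-1,0]$, and
$$
\alpha:=p+1\quad\text{if }N=1,\qquad \alpha:=\frac{p+1}2\quad\text{if }N\ge2 .
$$
Let $\Omega\subset\R^N$ be a bounded convex open set containing a ball of radius
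$\varrho\operatorname{diam}\Omega$.
\begin{enumerate}[\rm(i)]
\item For all $\lambda,\ell>0$ and all measurable $g:\Omega\to\R$,
\begin{equation}\label{eq:main}
\iint_{x,y\in\Omega,\ |x-y|\le\ell}T(x,y)^p\,dx\,dy
\lesssim(1+|\gamma|)^\alpha\,\ell^{N+p}\,\PP(g;\Omega).
\end{equation}
\item If $N\ge2$ and the left-hand side is restricted to
$x,y\in\Omega_\ell:=\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)>\ell\}$,
then \eqref{eq:main} holds with $1$ in place of $\alpha$.
\item The least constant in \eqref{eq:source} satisfies
$C_{N,p,\gamma}\sim(1+|\gamma|)^\alpha$.
\end{enumerate}
The implicit constants depend only on $N$, $p$, and, in {\rm(i)} and {\rm(ii)}, on $\varrho$.
\end{theorem}

We next turn to the limit $\lambda\to L_\gamma$, where $L_\gamma:=0^+$ for $\gamma<0$ and
$L_\gamma:=\infty$ for $\gamma>0$. Let $Q_0:=(0,1)^N$ and $g_0(x):=e\cdot x$ with a fixed
unit vector $e$. The \emph{cell constant} is
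$$
\kap:=\inf\Big\{\varliminf_{\lambda\to L_\gamma}\PP(g_\lambda;Q_0):\
g_\lambda\to g_0\text{ in measure}\Big\}.
$$
The choice $g_\lambda=g_0$ gives $\kap\le K_{N,p}/|\gamma|$, where
$K_{N,p}:=\int_{\Sp}|\theta_1|^p\,d\theta$. This upper bound is the coefficient of
$\int|\nabla g|^p$ in the pointwise limit of $\PP$ \cite{BSVY}. Lin et al.\
\cite[Theorems 1.3 and 1.5]{Lin} showed that the $\Gamma$-limit exists and that its
coefficient is the cell constant. They use $L^p$ convergence along sequences and a
coordinate vector $e$; our proofs apply to that definition without change.

For $\gamma=-p$, the cell constant is strictly below $K_{N,p}/|\gamma|$ \cite{Ng2} and was
computed in \cite{AGMP}. For large $|\gamma|$, the available lower bounds are exponentially
small: $K_{N,p}\log2/(2^{\gamma+1}-1)$ for $\gamma>0$, due to Gobbino and Picenni \cite{GP},
and $K_{N,p}2^\gamma\log2$ for $\gamma<-p$, due to Picenni \cite{Pic}. Whether the two
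limits agree for $\gamma>0$ is recorded as unknown in \cite[Section 1.1]{Pic}.
It turns out that both answers occur.

\begin{theorem}\label{thm:cell}
Let $p\in[1,\infty)$ and $\gamma\in\R\setminus(-1,0]$.
\begin{enumerate}[\rm(i)]
\item If $N\ge2$, then $\kap\sim(1+|\gamma|)^{-1}$, with constants depending only on $N$ and $p$.
\item If $N\ge2$ and $p>1$, then $|\gamma|\kap\to K_{N,p}$ as $|\gamma|\to\infty$.
\item If $N\ge5$ and $p>1$, then there is $\gamma_0=\gamma_0(N,p)$ such that
$$\kap=\frac{K_{N,p}}{|\gamma|}\qquad\text{whenever }|\gamma|\ge\gamma_0.$$
\item If $N\le2$ and $|\gamma|\ge10p$, then $\kap<K_{N,p}/|\gamma|$.
\end{enumerate}
\end{theorem}

\begin{remark}
The linear factor in Theorem \ref{thm:main}(ii) is optimal, as $g=g_0$ shows. The larger
exponent $(p+1)/2$ for $p>1$ is a boundary effect: our examples live near two opposite
vertices of the cube. We do not decide whether Theorem \ref{thm:cell}(iii) holds for
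$N\in\{3,4\}$, and we do not estimate $\gamma_0$.
\end{remark}

The proof of Theorem \ref{thm:main} starts with a variant of the dyadic iteration of Frank
\cite{Frank} and Dai et al.\ \cite{DYYZ}; see also \cite{GP,Pic}. The exponential loss in
these dyadic arguments arises because $\omega$ changes by the factor $2^{|\beta|}$ when a
length is halved. We avoid it by using all intermediate lengths. Since $\omega$ is
essentially constant only for lengths within a ratio $1+O(1/|\gamma|)$, we have to join
points by segments of almost equal length. We slide such a segment along its own line by
turning it alternately about its two endpoints, and the exponent $\alpha$ comes from
counting these moves. Theorem \ref{thm:cell}(iii) needs a separate argument, which compares
$\PP$ with a convex functional by using the smoothing property of spherical means.

Section \ref{sec:upper} contains the upper bounds in Theorem \ref{thm:main}, and Section
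\ref{sec:lower} the matching examples. Theorem \ref{thm:cell} is proved in Section \ref{sec:cell}.

As for notation, $\delta:=1/|\beta|$ (used only when $|\gamma|$ is large) and
$\Delta_zu(x):=u(x+z)-u(x)$. Constants implicit in $\lesssim$ and $\sim$ never depend on
$\gamma$, $\lambda$, or $g$. After a change on a null set, all functions are Borel.

\section{Proof of Theorem \ref{thm:main}(i) and (ii)}\label{sec:upper}

We may assume that $\PP(g;\Omega)<\infty$. We need three lemmas. The first reduces the
problem to a single dyadic scale. With $r:=|x-y|$ and $d:=d(x,y)$, define
$$
U(x,y):=\begin{cases}
\min\{d,2\omega(r/2)\}\one_{\{d>\omega(r)\}}&\text{if }\gamma\le-1,\\
\min\{d,2\omega(r)\}\one_{\{d>2\omega(r/2)\}}&\text{if }\gamma>0.
\end{cases}
$$

\begin{lemma}\label{lem:dyadic}
On any bounded convex open set $\Omega$, and for any $\ell>0$,
$$
\ell^{-N-p}\iint_{r\le\ell}T^p\,dx\,dy\le2\iint_{r\le\ell}\frac{U^p}{r^{N+p}}\,dx\,dy
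\le2^{|\gamma|+p+2}\,\PP(g;\Omega).
$$
\end{lemma}

\begin{proof}
Let $w:=(x+y)/2$, $G:=d/r$, and $a(r):=\omega(r)/r$. Then
$G(x,y)\le\frac12[G(x,w)+G(w,y)]$. The injective maps $(x,y)\mapsto(x,w)$ and
$(x,y)\mapsto(w,y)$ preserve the measure $r^{-N}dx\,dy$. If $\gamma\le-1$ and $U>0$, then
$(x,y)$ is active and $(U/r)^p\le2^{|\gamma|}a(r)^p$. If $\gamma>0$ and $U>0$, then $(x,w)$
or $(w,y)$ is active and $(U/r)^p\le2^{p+\gamma}a(r/2)^p$. This proves the second inequality.

For the first, suppose that $F\ge0$ satisfies
\begin{equation}\label{eq:rec}
F(x,y)\le(U/r)^p+\tfrac12[F(x,w)+F(w,y)]
\end{equation}
and that $\mathcal F(t):=\iint_{t/2<r\le t}Fr^{-N}\to0$ as $t\to0$. Integrating
\eqref{eq:rec} and iterating gives
\begin{equation}\label{eq:shell}
\mathcal F(t)\le\iint_{r\le t}U^pr^{-N-p}.
\end{equation}
It suffices to obtain \eqref{eq:shell} with $(T/r)^p$ in place of $F$, since we can then
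multiply by $t^{N+p}$ and sum over $t=2^{-j}\ell$.

If $\gamma>0$, take $F:=\min\{G,2a(r)\}^p\ge(T/r)^p$. With $a':=a(r/2)$, we have
$F\le(U/r)^p+\min\{G,a'\}^p$ and
$$\min\{G,a'\}\le\tfrac12\min\{G(x,w),2a'\}+\tfrac12\min\{G(w,y),2a'\}.$$
Convexity gives \eqref{eq:rec}, and $\mathcal F(t)=O(t^\gamma)$.

If $\gamma\le-1$, we may assume that $g$ is bounded, by Fatou's lemma and because truncating
$g$ increases neither $U$ nor $\PP$. Let $\psi$ be the convex $C^1$ function which equals
$s^p$ on $[0,M]$ and is affine on $[M,\infty)$, and take $F:=[\psi(G)-\psi(a(r))]_+$. Then
$F\le(U/r)^p+[\psi(G)-\psi(a')]_+$, and convexity gives \eqref{eq:rec}. Moreover, $F$
vanishes on inactive pairs, and $F\le C_{M,g}r^{-1}\le C_{M,g}r^\gamma$ for $r\le1$.
Thus $\mathcal F(t)\to0$, because $\PP(g;\Omega)<\infty$. As $M\to\infty$, $F$ tends to
$[G^p-a(r)^p]_+\ge(T/r)^p$, and Fatou's lemma finishes the proof.
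\end{proof}

A \emph{rod} is an oriented segment $J=[v,v+r\theta]\subset\Omega$ with $\theta\in\Sp$ and
$r>0$. It is active if its pair of endpoints is. For the measure
$$d\mathfrak m:=\omega(r)^pr^{-1-p}\,dv\,d\theta\,dr,$$
the set of active rods has mass $\PP(g;\Omega)$. Let $l_-$ and $l_+$ be the distances by
which $J$ can be prolonged backward and forward inside $\Omega$, and put
$$
b_\pm:=\min\{l_\pm/r,1\},\qquad h(J):=r\max\{\delta,\eta b_-b_+\}.
$$
Here $\eta:=0$ if $N=1$, and $\eta:=c^2/2$ with $c:=\varrho/50$ if $N\ge2$. Define $P(J)$ as
$1/h(J)$ times the measure of the set of $u\in[-h(J),h(J)]$ such that
$J+u\theta\subset\Omega$ and the oscillation of $g$ over the four endpoints of $J$ and
$J+u\theta$ exceeds $5\omega(r)$.

\begin{lemma}\label{lem:slide}
If $\delta\le1/6$, then $\int P\,d\mathfrak m\lesssim\PP(g;\Omega)$.
\end{lemma}

\begin{proof}
Reversing rods preserves $\mathfrak m$, so we consider only $u=\xi r>0$.

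\emph{Case 1: rods with $h=\delta r$.} Since $\omega(r-u)\le3\omega(r)$, one of the rods
$J$, $[v+u\theta,v+r\theta]$, $J+u\theta$ is active whenever $u$ contributes to $P(J)$.
For fixed $\xi\le\delta$, the maps from $J$ to these rods are injective and change
$\mathfrak m$ by a factor $1$ or $(1-\xi)^\gamma\sim1$. Averaging in $\xi$ settles this case.

\emph{Case 2: rods with $h=\eta rb_-b_+$.} Here $N\ge2$. Let $(X,X+L\theta)$ be the chord of
$\Omega$ containing $J$, and let $Z$ be its midpoint. Call a unit vector $\nu\perp\theta$
\emph{admissible} if $\Omega$ contains the triangle
$$\{X+s\theta+t\nu:\ 0<t<\tfrac\varrho6\min\{s,L-s\}\}.$$
Admissible vectors have measure $\gtrsim1$. Indeed, shrinking $\Omega$ towards $Z$ shows that
$\Omega\cap B(Z,L/4)$ contains a ball of radius $\varrho L/4$. Project it onto
$Z+\theta^\perp$. At least half of the projection lies outside $B(Z,\varrho L/8)$. The
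directions of these points, seen from $Z$, have measure $\gtrsim\varrho^{N-1}$, and they
are admissible by convexity.

Fix an admissible $\nu$, and write $(s,t)$ for the point $v+r(s\theta+t\nu)$ of the plane
$\Pi$ spanned by $J$ and $\nu$. Let $f(t):=1-\sqrt{1-t^2}$. For $A\in(0,cb_-)$ and
$B\in(0,cb_+)$, set
$$
\xi:=f(A)+f(B)-f(A-B)=\int_0^A\!\!\int_0^Bf''(s-t)\,dt\,ds .
$$
Then $AB\le\xi\le2AB$ and $A\le\partial_B\xi\le2A$. Consecutive points in the list
\begin{gather*}
v_0=(0,0),\qquad v_1=(1,0),\qquad v_2=(f(A),A),\\
v_3=(1+\xi-f(B),B),\qquad v_4=(\xi,0),\qquad v_5=(1+\xi,0)
\end{gather*}
are at distance exactly $r$. The triangle contains the open discs of radii $Ar$ and $Br$
centred at $v_2$ and $v_3$, respectively. Hence each $J_i:=[v_{i-1},v_i]$ is a rod, with
$J_1=J$ and $J_5=J+\xi r\theta$. The numbers
$\rho_i:=\min\{1,r^{-1}\operatorname{dist}(v_i,\Pi\setminus\Omega)\}$ satisfy
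\begin{equation}\label{eq:rho}
A\le\rho_2\le2b_-,\qquad B\le\rho_3\le2b_+,
\end{equation}
where the upper bounds come from the ends of the chord. Also, $b_\pm(J_5)$ is within a
factor $2$ of $b_\pm(J)$.

If $u=\xi r$ contributes to $P(J)$, then some $J_i$ is active. For $A>cb_-/2$, the range of
$B\mapsto\xi$ contains $(0,\eta b_-b_+)$. Changing variables from $\xi$ to $B$ and averaging
in $A$ and $\nu$, we get
\begin{equation}\label{eq:P}
P(J)\lesssim\sum_{i=1}^5\int_{\nu\text{ admissible}}\int_0^{cb_-}\!\!\int_0^{cb_+}
\one_{\{J_i\text{ active}\}}\,\frac{dB\,dA}{b_-b_+}\,d\nu .
\end{equation}
Give $J_i$ the normal vector obtained from $\nu$ by the rotation of $\Pi$ which takes the
direction of $J$ to that of $J_i$. For fixed $A,B,r$, this defines a bijection of the space
of frames $(v,\theta,\nu)$ which preserves $dv\,d\theta\,d\nu$ and leaves $\Pi$ unchanged.
Integrate \eqref{eq:P} against $\mathfrak m$ and make this change of variables. It remains to
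check that, when the frame of $J_i$ is fixed, the integral of $1/(b_-b_+)$ over the allowed
$(A,B)$ is bounded. Here $b_\pm$ belong to the preimage $J$, which depends on $(A,B)$.

For $i=1,5$, the numbers $b_\pm$ are fixed up to a factor $2$, so the bound is clear.
For $i=3$, both $\rho_2$ and $\rho_3$ are fixed, and we use \eqref{eq:rho}.
For $i=2$, the preimage depends only on $A$. We integrate in $B$ first and then use
\eqref{eq:rho} with $\rho_2$ fixed. For $i=4$, the value of $B$ determines $J_5$, and hence
$b_-$ up to a factor $2$. We integrate in $A$ first and then use \eqref{eq:rho} with $\rho_3$
fixed.
\end{proof}

In the next lemma, a chord of $\Omega$ is identified with $(0,L)$, and $h(s,r)$ and $P(s,r)$
refer to the rod $[s,s+r]$.

\begin{lemma}\label{lem:chain}
There is an absolute constant $\delta_0\in(0,1/6]$ such that, if $\delta\le\delta_0$,
$0<x<y<L$, and $D:=y-x$, then
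\begin{align*}
U(x,y)^p\lesssim{}&\omega(D)^p\one_{\{(x,y)\text{ active}\}}\\
&+\frac{n_*^{p-1}}\delta\int_{D/6}^D\omega(r)^p
\left[P(x,r)+P(y-r,r)+\int_x^{y-r}\frac{P(s,r)}{h(s,r)}\,ds\right]\frac{dr}r .
\end{align*}
Here $n_*=\delta^{-1}$ if $N=1$ and $n_*=\delta^{-1/2}$ if $N\ge2$. If $N\ge2$ and
$\min\{x,L-y\}\ge D$, one may take $n_*=1$.
\end{lemma}

\begin{proof}
Let $\eps:=1/20$, and let $\Lambda\ge6$ be an absolute constant, fixed below. We may assume
that $U(x,y)>0$ and, if $\gamma<0$, that $U(x,y)>\Lambda^2\omega(D)$. Define $\tau$ and $R$ by
$\tau=\omega(R)=U(x,y)/\Lambda$. By the definition of $U$, the ratio $R/D$ lies in
$[1/2,\Lambda^{-\delta}]$ if $\gamma<0$, and in $(2/\Lambda)^\delta[1/2,1]$ if $\gamma>0$.
Thus, for small $\delta_0$, the point $z:=y-R$ satisfies
$$\delta R\le z-x\le2R.$$

\emph{Step 1: a chain of intervals.} The function $H(s):=h(s,R)$ is $1$-Lipschitz, and
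$\delta R\le H(s)\le\max\{\delta R,s\}$. Put $s_0:=z-\eps\delta R$ and
$s_k:=s_{k-1}-\eps H(s_{k-1})$. Stop at the first $n$ with $s_n<x+\eps\delta R$.
Then $n\ge1$ and $s_n>0$. Let $I_k:=(s_k,s_{k-1})$ for $1\le k\le n$. Since $H\sim|I_k|$ on
$I_k$, we have $n\lesssim1+\int_x^zds/H(s)$. For $N\ge2$ and $s\in[x,z]$,
$$
H(s)\gtrsim\delta R+\min\{s-x,z-s\}^2/R,
$$
and $H(s)\ge\eta R$ if in addition $\min\{x,L-y\}\ge D$. Hence $n\lesssim n_*$ in every case.

Choose independent uniform random points $X_k\in I_k$. Set $X_0:=y$, $X_{n+1}:=x$, and
$d_k:=d(X_k,X_{k+1})$. Let $k^*:=k$ for $0<k<n$ and $k^*:=1$ for $k\in\{0,n\}$, and define
$$W_k:=\{r:\ |r-R|\le k^*\eps\delta R/4\}.$$
For $0<k<n$ and $s\in I_k$, we have $k\eps\delta R\le z-s\le2R$. It follows that every $W_k$
is contained in $[R/2,3R/2]\cap[D/6,D]$.

\emph{Step 2: a single link.} We claim that, for $r\in W_k$,
\begin{equation}\label{eq:prob}
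\mathbb P\big(d_k>5\omega(r)\big)\lesssim
\begin{cases}
P(y-r,r)&\text{if }k=0,\\
\int_{I_k}P(s,r)h(s,r)^{-1}\,ds&\text{if }0<k<n,\\
P(x,r)&\text{if }k=n.
\end{cases}
\end{equation}
In these three cases, let $(s,s',s'')$ be $(z,y-r,X_1)$, $(X_k,X_k,X_{k+1})$, and
$(x,x,X_n)$, respectively. Both $X_k$ and $X_{k+1}$ are among the endpoints of $[s',s'+r]$
and $[s'',s''+r]$. The first of these rods lies in $[x,y]$ and the second in $(0,y)$.
The quantities $r$, $l_-$, $l_+$ of $[s',s'+r]$ are between $1/2$ and $3/2$ times those of
$[s,s+R]$. Therefore $H(s)/6\le h(s',r)\le5H(s)$. The Lipschitz bound for $H$ gives
$|s''-s'|\le3\eps H(s)\le h(s',r)$, and $s''$ is uniform on an interval of length
$\sim H(s)$. So the conditional probability given $s'$ is $\lesssim P(s',r)$, which proves
\eqref{eq:prob}.

\emph{Step 3: summation.} Let $\tau_k:=\tau e^{-\eps k^*/8}$ and
$Y_k:=(\min\{d_k/5,\tau\}-\tau_k)_+$. If some $d_k\ge5\tau$, then $Y_k\gtrsim\tau$.
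Otherwise, since $\sum_kd_k\ge\Lambda\tau$, we have
$\sum_kY_k\ge\Lambda\tau/5-\sum_k\tau_k\ge\tau$ for a large absolute $\Lambda$. In both cases,
$$U(x,y)^p\lesssim n_*^{p-1}\sum_{k=0}^nY_k^p .$$
For $t\in[0,1/2]$, both $(1-t)^{1/\delta}$ and $(1+t)^{-1/\delta}$ are at most
$e^{-t/(2\delta)}$. Hence $\omega(W_k)\supset[\tau_k,\tau]$, and
$$
Y_k^p\le\int_{\tau_k}^\tau\one_{\{d_k>5t\}}\,pt^{p-1}dt
\le\frac p\delta\int_{W_k}\one_{\{d_k>5\omega(r)\}}\,\omega(r)^p\,\frac{dr}r .
$$
Take expectations and use \eqref{eq:prob}. The intervals $I_k$ are disjoint, and
$I_k\subset(x,y-r)$ for $0<k<n$ and $r\in W_k$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)} and {\rm(ii)}]
If $|\beta|<1/\delta_0$, Lemma \ref{lem:dyadic} suffices. Otherwise
$\delta^{-1}\sim1+|\gamma|$. Multiply the estimate of Lemma \ref{lem:chain} by $D^{-1-p}$ and
integrate over $x<y$. For a fixed rod, the free endpoint in each of the terms $P(x,r)$ and
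$P(y-r,r)$ ranges over a length at most $5r$. The pairs with $x<s<s+r<y$ and $D\le6r$ have
measure at most $25r^2b_-b_+$. Now integrate over all oriented chords. By polar coordinates,
$$
\iint_{\Omega^2}\frac{U^p}{|x-y|^{N+p}}\,dx\,dy\lesssim\PP(g;\Omega)
+\frac{n_*^{p-1}}\delta\int\Big(1+\frac{rb_-b_+}h\Big)P\,d\mathfrak m .
$$
The ratio $rb_-b_+/h$ is at most $1/\delta$ if $N=1$, and at most $1/\eta$ if $N\ge2$.
By Lemma \ref{lem:slide}, the right-hand side is $\lesssim\delta^{-\alpha}\PP(g;\Omega)$,
and Lemma \ref{lem:dyadic} gives (i).

For (ii), apply Lemma \ref{lem:dyadic} on the convex set $\Omega_\ell$. The pairs which then
occur satisfy $\min\{x,L-y\}\ge\ell\ge D$ on their chords in $\Omega$. The same computation
therefore applies with $n_*=1$.
\end{proof}

\section{Sharpness of the Exponent}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(iii)}]
The upper bound is (i) with $\ell=\operatorname{diam}Q$. For the lower bound, we work on
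$Q_0$. On any bounded range of $\gamma$, we have $C_{N,p,\gamma}\gtrsim1$. To see this for
$\gamma\le-1$, take $g(x)=x_1$ and let $\lambda\to0$. For $\gamma>0$, take
$g=\one_{\{x_1>1/2\}}$ and $\lambda=1$, so that
$\PP(g;Q_0)\lesssim\int_0^{\sqrt N}r^\gamma dr$.

Now let $\delta$ be small. Put $L:=\sqrt N$, $\eps:=1/20$ if $N=1$, and $\eps:=\sqrt\delta$ if
$N\ge2$. Define
$$
R:=L-6\eps,\qquad s(x):=\frac{x_1+\dots+x_N}L,\qquad
g(x):=\sum_{k\in\mathbb Z}\big(\eps-|s(x)-2\eps-kR|\big)_+ .
$$
In $Q_0$, the function $g$ is supported where $s\in[\eps,3\eps]\cup[L-5\eps,L-3\eps]$, a set
of measure $\sim\eps^N$. For $x,y\in Q_0$ and $r:=|x-y|$,
$$\sum_i(1-|x_i-y_i|)\le N-r^2\le2L(L-r).$$
Thus $x$ and $y$ lie within $2L(L-r)$ of two opposite vertices. In particular, for given $r$,
the possible directions of $y-x$ have measure $\lesssim(L-r)^{N-1}$.

We claim that there is $C_1=C_1(N)\ge L$ such that
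\begin{equation}\label{eq:per}
d(x,y)\le|r-R|+C_1\delta .
\end{equation}
Since $d\le\eps$, we may assume that $r\ge R-\eps$ and that $x$ or $y$ lies in the support of
$g$. As a function of $s$, $g$ is $R$-periodic and $1$-Lipschitz, so
$d\le\big||s(x)-s(y)|-R\big|$. This proves the claim for $N=1$. For $N\ge2$, the two vertices
above must be $0$ and $(1,\dots,1)$. The component of $y-x$ orthogonal to this diagonal is
then $O(\eps)$, so $r-|s(x)-s(y)|=O(\eps^2)=O(\delta)$. This proves \eqref{eq:per}.

Choose $\lambda$ so that $\omega(R)=C_1\delta$. The function $\omega$ is convex and
$|\omega'(R)|=C_1/R\ge1$. Hence
\begin{equation}\label{eq:tangent}
\omega(r)\ge C_1\delta+|r-R|\qquad\text{whenever }\omega(r)\ge\omega(R).
\end{equation}
By \eqref{eq:per}, an active pair with $r=Re^t$ must therefore have
$\omega(r)=C_1\delta e^{-|t|/\delta}$. Since $L-r\lesssim\eps+|t|$, we obtain
$$
\PP(g;Q_0)\lesssim\eps^N\delta^p\int_\R e^{-p|t|/\delta}e^{p|t|}(\eps+|t|)^{N-1}dt
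\lesssim\eps^{2N-1}\delta^{p+1}.
$$
On the other hand, the pairs with $|s(x)-2\eps|<\eps/2$ and $s(y)>L-\eps$ have measure
$\sim\eps^{2N}$. They satisfy $d\ge\eps/2$ and $r\ge R+\eps$. For them $T\ge\eps/4$, by
\eqref{eq:tangent} if $\gamma>0$, and because $\omega(r)\le C_1\delta$ if $\gamma<0$.
Consequently,
$$C_{N,p,\gamma}\gtrsim\frac{\eps^{2N+p}}{\eps^{2N-1}\delta^{p+1}}
=\Big(\frac\eps\delta\Big)^{p+1}\sim\delta^{-\alpha},$$
as required.
\end{proof}

\section{The Cell Constant}\label{sec:cell}

We prove parts (i) and (iv) of Theorem \ref{thm:cell} in Subsection \ref{sec:order}, and parts
(ii) and (iii) in Subsection \ref{sec:exact}. Both use the following scaling. If
$r_0:=\lambda^{-p/\gamma}$, then the energy of $r_0u(\cdot/r_0)$ at level $\lambda$ is $r_0^N$
times the energy of $u$ at level $1$ on the correspondingly dilated set. Note that $r_0\to0$
as $\lambda\to L_\gamma$.

\subsection{The Order of the Cell Constant and the Gap for $N\le2$}\label{sec:order}

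Suppose that $u(x)-x_1$ is a bounded periodic function of $x_1$. After rotation and
rescaling, $u$ yields a family converging uniformly to $g_0$. Hence
\begin{equation}\label{eq:periodic}
\kap\le\operatorname*{mean}_{x_1}\int_{\R^N}\one_{\{|\Delta_zu(x)|>|z|^\beta\}}|z|^{\gamma-N}dz .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cell}{\rm(i)}]
Along a sequence with $g_\lambda\to g_0$ almost everywhere, the truncated differences tend
to $|g_0(x)-g_0(y)|$ almost everywhere. Theorem \ref{thm:main}(ii) with $\ell=1/4$ and Fatou's
lemma give $(1+|\gamma|)\kap\gtrsim1$.

The upper bound $K_{N,p}/|\gamma|$ suffices for $\gamma\le-1$. For $\gamma>0$, take
$u=a\lfloor x_1/a\rfloor$ with $a:=2^{p/\gamma}$. If $|z|\ge a$, then
$|\Delta_zu|\le2|z|\le|z|^\beta$. If $|z|<a$, then $|\Delta_zu|$ equals $a$ with frequency
$|z_1|/a$ and vanishes otherwise. So \eqref{eq:periodic} gives
$\kap\le2^{(p-1)/\beta}K_{N,1}/(\gamma+1)$.
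\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}{\rm(iv)}]
In this proof $\gamma$ is fixed. Let $b:=\gamma/p$, $m:=1+1/b\in[0.9,1.1]$, and
$u:=x_1+\eps k^{-1}\sin(kx_1)$. Write
$$a(y,w):=\frac{\sin(y+w)-\sin y}w,\qquad y:=kx_1,\qquad w:=k\theta_1|\theta_1|^{1/b}.$$
For $z=r\theta$ with $r=|\theta_1|^{1/b}e^t$, the condition in \eqref{eq:periodic} reads
$bt<\log(1+\eps a(y,we^t))$. Since $|a|\le1$ and $|w\partial_wa|\le2$, for small $\eps$ equality
holds at exactly one point $t_*=\eps a(y,w)/b+O(\eps^2)$. The radial integral equals
$|\gamma|^{-1}|\theta_1|^p[1+\eps a(y,we^{t_*})]^p$.

The means of $a$ and $a^2$ in $y$ are $0$ and $S(w):=(1-\cos w)/w^2$. Expanding in $\eps$,
we find $|\gamma|\kap\le K_{N,p}+\frac p2\eps^2\Theta(k)+O_k(\eps^3)$, where
$$
\Theta(k):=\int_{\Sp}|\theta_1|^p\Big[\frac{\sin w}{bw}+\Big(p-1-\frac2b\Big)S(w)\Big]d\theta .
$$
Since $S(w)\lesssim|w|^{-7/4}$ and $7m/4<p+1$, the second term contributes $O(k^{-7/4})$.
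For $N=1$, the first term contributes $2\sin k/(bk)$. For $N=2$, it contributes
$$
\frac4{bmk}\int_0^1\frac{v^{(p+1)/m-2}}{\sqrt{1-v^{2/m}}}\sin(kv)\,dv
=\frac{C\sin(k-\pi/4)+o(1)}{bk^{3/2}}
$$
with $C>0$, as $k\to\infty$. The main term comes from the square root singularity at $v=1$.
The endpoint $v=0$ adds only $O(k^{-9/11})$ to the integral, because $(p+1)/m-2\ge-2/11$.
In both dimensions $\Theta(k)<0$ for some $k$, and we then take $\eps$ small.
\end{proof}

\subsection{Minimality of Affine Functions}\label{sec:exact}

Let $N\ge2$ and $p>1$. Fix $p_0\in(1,\min\{p,2\})$, and write $\vt:=1/\beta$ and
$q:=p(1-\vt)$. Let $\phi$ be a bounded function on $\R^N$ vanishing outside a bounded Borel
set $E$. Define
\begin{gather*}
m(r,\tau):=\int_{\Sp}\int_{\R^N}\big[\one_{\{|r\theta_1+\Delta_{r\theta}\phi(x)|>\tau\}}
-\one_{\{|r\theta_1|>\tau\}}\big]dx\,d\theta,\\
\mathcal D:=|\beta|\int_0^\infty r^{\gamma-1}m(r,r^\beta)\,dr
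=\int_0^\infty\tau^{q-1}m(\tau^\vt,\tau)\,d\tau\in(-\infty,\infty].
\end{gather*}
Thus $\mathcal D/|\beta|$ is the change of the energy at level $\lambda=1$ when $x_1$ is
replaced by $x_1+\phi$.

\begin{proposition}\label{prop:min}
As $\vt\to0$, we have $\mathcal D\ge-o(1)|E|$, uniformly in $\phi$ and $E$. If $N\ge5$ and
$|\vt|$ is small, depending only on $N$ and $p$, then $\mathcal D\ge0$.
\end{proposition}

To measure the size of $\phi$, let $V(t):=\min\{t^2,|t|^{p_0}\}$ and
$$
n(z,t):=|\{|\Delta_z\phi|>t\}|,\qquad\mathcal M(t):=\sup_{|z|\le1}n(z,t),\qquad
\mathcal V:=\int_0^\infty\mathcal M(t)V'(t)\,dt<\infty .
$$
The function $n$ is even in $z$ and subadditive in $(z,t)$, and $V'(t)/t$ is nonincreasing.
Hence
\begin{equation}\label{eq:V}
\int_{\R^N}V(\Delta_z\phi)\,dx\le k^3\mathcal V\qquad\text{if }|z|\le k\in\mathbb N .
\end{equation}
Let $A\ge1$, and let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,A]$ and to $0$ on
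$[2A,\infty)$. Write $\mathcal D=\mathcal G_\vt+\mathcal H$, where
$$\mathcal G_\vt:=\int_0^\infty\chi(\tau)\tau^{q-1}m(\tau^\vt,\tau)\,d\tau .$$
This formula also defines $\mathcal G_0$, with $q=p$.

\begin{lemma}\label{lem:coercive}
There is $A=A(N,p)$ such that $\mathcal G_0+\mathcal H\gtrsim\mathcal V$ for all sufficiently
small $|\vt|$.
\end{lemma}

\begin{proof}
Let $S':=\{\theta\in\Sp:\theta_1>1/2\}$. Addition $S'\times S'\to\R^N$ is a submersion off the
diagonal, so the image of the product measure dominates a multiple of Lebesgue measure on some
ball $B_0$. For small $|z|/r$, write $z=(ry+z)-ry$ and average over $y$ in the ball concentric
with $B_0$ of half the radius. By subadditivity, and after subdividing a general $z$, we get
$C_0=C_0(N)\ge1$ such that
\begin{equation}\label{eq:cap}
n(z,C_0t)\le C_0\int_{S'}n(r\theta,t)\,d\theta\qquad\text{whenever }|z|\le r .
\end{equation}
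For $\tau\ge1$ and $r=\tau^\vt\le\tau$, we have $m(r,\tau)\ge\int_{\Sp}n(r\theta,2\tau)\,d\theta$.
Dividing a vector of length at most $1$ into $\lceil1/r\rceil\le2\tau^{|\vt|}$ parts, we obtain
$\mathcal M(4C_0\tau^{1+|\vt|})\le2C_0\tau^{|\vt|}m(\tau^\vt,\tau)$. Let $|\vt|$ be so small that
$p_0(1+|\vt|)+|\vt|\le q$ and $(2A)^{|\vt|}\le2$. Integration over $\tau\ge2A$ then gives
\begin{equation}\label{eq:tail}
\int_{16C_0A}^\infty t^{p_0-1}\mathcal M(t)\,dt\lesssim\mathcal H,
\end{equation}
with a constant independent of $A$.

Let $F(t):=\int_0^{|t|}\chi(\tau)\tau^{p-1}d\tau$ and $\Lambda:=A^p/p-2$. For some
$c_p\in(0,1]$,
$$
F(\theta_1+s)-F(\theta_1)-F'(\theta_1)s\ge c_p\one_{S'}(\theta)\min\{s^2,1\}
-|s|\one_{\{|s|>\Lambda\}} .
$$
Indeed, if $|\theta_1+s|\le A$, this follows from the convexity of $|t|^p/p$, which is uniform
near $[1/2,1]$. Otherwise the left-hand side is at least $\Lambda+1-|s|$. Insert
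$s=\Delta_\theta\phi(x)$ and integrate. The linear term disappears, since
$\int\Delta_\theta\phi\,dx=0$. By \eqref{eq:cap},
$$
\mathcal G_0\ge c\int_0^1t\mathcal M(t)\,dt-C\int_{\Lambda/2}^\infty\mathcal M(t)\,dt,
$$
with $c,C>0$ independent of $A$. As $p>1$, for large $A$ we have $\Lambda/2\ge16C_0A$, and
\eqref{eq:tail} bounds the last term by $C'\Lambda^{1-p_0}\mathcal H\le\mathcal H/2$. Fix such
an $A$. The lemma now follows from \eqref{eq:tail} and the monotonicity of $\mathcal M$.
\end{proof}

To compare $\mathcal G_\vt$ with $\mathcal G_0$, let
$\Sigma(t,s):=\one_{\{t>s\}}-\one_{\{0>s\}}$, so that $\int\Sigma(t,s)f(s)\,ds=\int_0^tf$.
Let $\|\mu\|_*$ denote the norm of convolution with $\mu$ on $L^{5/3}$. It equals the norm on
$L^{5/2}$ and dominates $\|\widehat\mu\|_\infty$.

\begin{lemma}\label{lem:quadratic}
Let $R\ge1$, and let $(\mu_s)_{s\in\R}$ be a measurable family of signed measures on
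$\{|z|\le R\}$. Assume that their total variations are at most $B_0$ and that
$\|\mu_s-\mu_t\|_*\le B_1|s-t|$. Then, for all $M\ge1$, the quantity
$$I(\mu):=\int_\R\int\int_{\R^N}\Sigma(\Delta_z\phi(x),s)\,dx\,d\mu_s(z)\,ds$$
satisfies $|I(\mu)|\lesssim R^{N+3}(B_1M+B_0M^{1-p_0})\mathcal V$.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, it suffices to prove this with
$\mathcal W:=\int_{|z|\le R+1}\int V(\Delta_z\phi)\,dx\,dz$ in place of $R^{N+3}\mathcal V$.
We may assume that $\phi$ is simple. Indeed, take simple $\phi_i$ vanishing outside $E$ with
$|\phi_i-\phi|\le1/i$, and use the shifted families $\mu_{s-2/i}$. Since
$\one_{\{\Delta_z\phi_i>s+2/i\}}\to\one_{\{\Delta_z\phi>s\}}$ everywhere, both sides converge by
dominated convergence. We may also assume that $\mu_0=0$, because $I$ vanishes on constant
families.

Fix $0\le\zeta\in C_{\rm c}^\infty(B(0,1))$ with integral $1$. For a simple function $f$ on
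$B(0,R+1)$, set
$$J(f):=\iiint\zeta(x)\Sigma(\Delta_zf(x),s)\,dx\,d\mu_s(z)\,ds.$$
With $f_y:=\phi(y+\cdot)-\phi(y)$, we have $I(\mu)=\int J(f_y)\,dy$ and
$\mathcal W=\iint V(f_y)\,dx\,dy$. Truncating $f$ at $\pm M$ changes the integrand of $J(f)$
only where $\max\{|f(x)|,|f(x+z)|\}$ exceeds $M$ and is at least $|s|/2$. It thus changes
$J(f)$ by at most
$$CB_0\int_{|f|>M}|f|\le CB_0M^{1-p_0}\int V(f).$$
The squared $L^2$ norm of the truncation is at most $M\int V(f)$. So it remains to prove
\begin{equation}\label{eq:L2}
|J(f)|\lesssim B_1\|f\|_2^2 .
\end{equation}

Write $f=\sum_ic_i\one_{E_i}$, where the $E_i$ partition the ball. Put
$\langle F,G\rangle_s:=\iint F(x)G(x+z)\,dx\,d\mu_s(z)$ and
$w_{ij}(t):=\int_0^t\langle\zeta\one_{E_i},\one_{E_j}\rangle_s\,ds$. These functions are
$C^{1,1}$, and
$$
J(f)=\sum_{i,j}w_{ij}(c_j-c_i)
=\sum_{i,j}\Big[w_{ij}(c_j)+w_{ij}(-c_i)-\int_0^{c_i}\!\!\int_0^{c_j}w_{ij}''(t-s)\,dt\,ds\Big].
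$$
Since $\|\widehat{\mu_s}\|_\infty\le B_1|s|$, we have
$|\langle\zeta,\one_{E_j}\rangle_s|\lesssim B_1|s||E_j|$ and
$|\langle\zeta\one_{E_i},1\rangle_s|\lesssim B_1|s||E_i|$. Hence the first two sums are
$O(B_1\|f\|_2^2)$. The third sum equals
$$
\iint_{\R^2}\partial_a\big\langle\zeta\Sigma(f,s),\Sigma(f,t)\big\rangle_a\Big|_{a=t-s}\,ds\,dt .
$$
Let $e(s):=|\{|f|\ge s\}|$, and note that $|\Sigma(f,s)|\le\one_{\{|f|\ge|s|\}}$. Place the
factor with the higher level in $L^{5/3}$ and the other in $L^{5/2}$. The last display is then
bounded by a multiple of $B_1$ times
$$
\iint_{0<s<t}e(t)^{3/5}e(s)^{2/5}\,ds\,dt
\le\iint_{0<s<t}\big[t^2e(t)+s^2e(s)\big]\Big(\frac st\Big)^{1/5}\frac{ds\,dt}{st}=5\|f\|_2^2 .
$$
This proves \eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:min}]
By Lemma \ref{lem:coercive}, $\mathcal D\ge c\mathcal V+\mathcal G_\vt-\mathcal G_0$ with
$c=c(N,p)>0$.

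\emph{Step 1: $\mathcal G_\vt-\mathcal G_0\ge-o(1)|E|$ for $N\ge2$.} The integrand of $m$
vanishes unless $x$ or $x+r\theta$ lies in $E$, so $|m|\lesssim|E|$. Given $\tau,\eps>0$, choose a
smooth $f$ with $\one_{\{|t|>\tau+\eps\}}\le f(t)\le\one_{\{|t|>\tau\}}$. Define $m_f(r)$ like
$m(r,\tau)$, with $f$ in place of the indicator. For $r\in[1/2,2]$, the set
$\{\theta:\tau<r|\theta_1|\le\tau+\eps\}$ has measure $O(\sqrt\eps)$. Hence
$$
m(r,\tau)\ge m_f(r)-C\sqrt\eps|E|,\qquad m_f(1)\ge m(1,\tau+\eps)-C\sqrt\eps|E| .
$$
The function $f-1$ is an absolutely convergent superposition of exponentials $e^{ikt}$. Let
$F_k:=e^{ik\phi}-1$ and $j(\xi):=\int_{\Sp}e^{i\xi\cdot\theta}d\theta$. Plancherel's theorem gives
$$
m_{e^{ik\cdot}}(r)=(2\pi)^{-N}\int|\widehat{F_k}(\xi)|^2\big[j(r(\xi+ke_1))-j(rke_1)\big]d\xi,
\qquad\|F_k\|_2^2\le4|E| .
$$
As $j$ is continuous and vanishes at infinity, $j(r\,\cdot)\to j$ uniformly as $r\to1$. Thus
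$$m(\tau^\vt,\tau)\ge m(1,\tau+\eps)-\big(C\sqrt\eps+o(1)\big)|E|,$$
locally uniformly in $\tau>0$. Integrate against $\chi\tau^{q-1}$, which tends to
$\chi\tau^{p-1}$ in $L^1$. Letting $\vt\to0$ and then $\eps\to0$, and using the continuity of
translations in $L^1$, we obtain the claim.

\emph{Step 2: $|\mathcal G_\vt-\mathcal G_0|\le o(1)\mathcal V$ for $N\ge5$.} Let $\sigma_\rho$ be
the image in $\R^{N-1}$ of the surface measure of $\mathbb S^{N-2}$ under dilation by $\rho$.
We use the classical bound $\|\rho\,\partial_\rho\sigma_\rho\|_*\lesssim1$. To verify it, take
$\rho=1$ by scaling. The Fourier transform of $\partial_\rho\sigma_\rho$ is
$O((1+|\xi|)^{-(N-4)/2})$; see \cite[Chapter VIII]{Stein}. Its Littlewood--Paley piece at
frequency $2^k$ therefore has norm $O(2^{-k/2})$ on $L^2$, and it has norm $O(2^k)$ on $L^1$.
Interpolation gives the summable bound $O(2^{-k/5})$ on $L^{5/3}$.

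Slicing by $z_1=t$, the image of $d\theta$ under $\theta\mapsto r\theta$ is
$\int\boldsymbol\delta_t\otimes\nu_{r,t}\,dt$, where $\boldsymbol\delta_t$ is the Dirac mass and
$$\nu_{r,t}:=r^{2-N}\rho^{N-3}\sigma_\rho,\qquad\rho:=(r^2-t^2)_+^{1/2}.$$
The mass of $\nu_{r,t}$ is $O(1/r)$. Since $N\ge5$ and
$\partial_r(\rho^{N-3}\sigma_\rho)=r\rho^{N-5}[(N-3)\sigma_\rho+\rho\,\partial_\rho\sigma_\rho]$
for $r>|t|$, we also have
\begin{equation}\label{eq:nu}
\|\partial_r\nu_{r,t}\|_*\lesssim r^{-2}.
\end{equation}
For $i\ge0$, let $\chi_i(\tau):=\chi(2^i\tau)-\chi(2^{i+1}\tau)$, and set
$$
\pi^{\vt,i}(\tau,t):=\chi_i(\tau)\tau^{q-1}\nu_{\tau^\vt,t},\qquad
\mu_s^{\vt,i}:=\int\boldsymbol\delta_t\otimes\pi^{\vt,i}(t+s,t)\,dt,
$$
with $\pi^{\vt,i}:=0$ for $\tau\le0$. The substitution $(x,z)\mapsto(x+z,-z)$ shows that
$m(r,\tau)=2\iint\Sigma(\Delta_{r\theta}\phi,\tau-r\theta_1)\,dx\,d\theta$. Hence
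$\mathcal G_\vt=2\sum_iI(\mu^{\vt,i})$.

Lemma \ref{lem:quadratic} applies to $\mu^{\vt,i}$ with $R\lesssim2^{i|\vt|}$ and
$$
B_0=\int\sup_t\|\pi^{\vt,i}(\tau,t)\|_{\rm TV}\,d\tau,\qquad
B_1=\int\sup_t\|\partial_\tau\pi^{\vt,i}(\tau,t)\|_*\,d\tau .
$$
Since $\tau\sim2^{-i}$ on the support of $\chi_i$, \eqref{eq:nu} gives
$B_0+B_1\lesssim2^{-i(q-1-|\vt|)}$. Taking $M=1$, we obtain
$$|I(\mu^{\vt,i})|\lesssim2^{-i(p-1)/2}\mathcal V$$
for all small $|\vt|$, including $\vt=0$. For fixed $i$, \eqref{eq:nu} also gives
$\|\partial_\tau(\pi^{\vt,i}-\pi^{0,i})\|_*\le C_i|\vt|$. Apply the lemma to
$\mu^{\vt,i}-\mu^{0,i}$ with $M=|\vt|^{-1/2}$. This yields
$$|I(\mu^{\vt,i})-I(\mu^{0,i})|\le C_i'|\vt|^{(p_0-1)/2}\mathcal V.$$
The last two displays prove Step 2, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}{\rm(ii)} and {\rm(iii)}]
As in \cite{Ng2,Lin}, we first impose affine boundary values. Let $g_\lambda\to g_0$ in measure,
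and put $a(x):=\operatorname{dist}(x,\R^N\setminus Q_0)$. Let $u_\lambda$ be the median of
$g_0-a$, $g_\lambda$, $g_0+a$ in $Q_0$, and let $u_\lambda:=g_0$ outside $Q_0$. Then
$E_\lambda:=\{x\in Q_0:u_\lambda(x)\ne g_\lambda(x)\}$ has measure tending to $0$. For $x,y\in Q_0$,
$$|u_\lambda(x)-u_\lambda(y)|\le\max\{|g_\lambda(x)-g_\lambda(y)|,\,2|x-y|\},$$
and the bound $2|x-y|$ holds if one of the points is outside $Q_0$.

Let $\Psi(u)$ be the energy of the active pairs of $u$ in $\R^N\times\R^N$ having at least one
point in $Q_0$. The measure $\lambda^p|z|^{\gamma-N}\one_{\{2|z|>\omega(|z|)\}}dz$ has mass
$2^p|\Sp|/|\gamma|$ and concentrates at the origin as $\lambda\to L_\gamma$. A pair counted in
$\Psi(u_\lambda)$ but not in $\PP(g_\lambda;Q_0)$ satisfies $2|x-y|>\omega(|x-y|)$, and it either
meets $E_\lambda$ or has exactly one point in $Q_0$. Hence
$$\Psi(u_\lambda)\le\PP(g_\lambda;Q_0)+o(1)\qquad\text{as }\lambda\to L_\gamma .$$
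Also $\Psi(g_0)\ge K_{N,p}/|\gamma|$, this being the contribution of $Q_0\times\R^N$.
Finally, after scaling and rotation, $\Psi(u_\lambda)-\Psi(g_0)=r_0^N\mathcal D/|\beta|$ for a
bounded $\phi$ vanishing outside a cube of volume $r_0^{-N}$.

Proposition \ref{prop:min} therefore gives $\kap\ge K_{N,p}/|\gamma|-o(1)/|\beta|$ as
$|\gamma|\to\infty$ for $N\ge2$. It gives $\kap\ge K_{N,p}/|\gamma|$ for $N\ge5$ and large
$|\gamma|$. Since $\kap\le K_{N,p}/|\gamma|$, both assertions follow.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AGMP} C. Antonucci, M. Gobbino, M. Migliorini and N. Picenni, Optimal constants for a
nonlocal approximation of Sobolev norms and total variation, Anal. PDE 13 (2020), 595--625.

\bibitem{BN} J. Bourgain and H.-M. Nguyen, A new characterization of Sobolev spaces,
C. R. Math. Acad. Sci. Paris 343 (2006), 75--80.

\bibitem{BSVY} H. Brezis, A. Seeger, J. Van Schaftingen and P.-L. Yung, Families of functionals
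representing Sobolev norms, Anal. PDE 17 (2024), 943--979.

\bibitem{DHYYZ} F. Dai, T. P. Hyt\"onen, D. Yang, W. Yuan and Y. Zhao, Sharp nonlocal Poincar\'e
inequalities and liminf lower bounds for Sobolev and BV energies on metric measure spaces,
arXiv:2610.40743.

\bibitem{DYYZ} F. Dai, D. Yang, W. Yuan and Y. Zhao, Sharp truncated difference estimates for
nonlocal nonconvex functionals defined by superlevel sets, arXiv:2610.04259.

\bibitem{Frank} R. L. Frank, Another characterization of $\dot W^{1,p}(\mathbb R^d)$,
arXiv:2610.03426.

\bibitem{GP} M. Gobbino and N. Picenni, Gamma-liminf estimate for a class of non-local
approximations of Sobolev and BV norms, arXiv:2311.05560.

\bibitem{Lin} X. Lin, D. Yang, S. Yang, W. Yuan and Y. Zhang, Gamma-convergence of weak-type
nonlocal functionals, arXiv:2610.07001.

\bibitem{Ng1} H.-M. Nguyen, Some inequalities related to Sobolev norms, Calc. Var. Partial
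Differential Equations 41 (2011), 483--509.

\bibitem{Ng2} H.-M. Nguyen, $\Gamma$-convergence, Sobolev norms, and BV functions, Duke Math. J.
157 (2011), 495--533.

\bibitem{Pic} N. Picenni, Lower bounds and Poincar\'e inequality for the
Brezis--Seeger--Van Schaftingen--Yung functionals, arXiv:2610.05929.

\bibitem{Stein} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and
Oscillatory Integrals, Princeton University Press, Princeton, NJ, 1993.
\end{thebibliography}
\end{document}
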